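\documentclass[11pt]{article}
\usepackage[textwidth=15.2cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ndt}{\vskip 0.25cm\noindent}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\tp}{\tilde\pi}
\newcommand{\bp}{{\bf p}}
\newcommand{\vp}{\varphi}
\newcommand{\res}[2]{\vskip 0.3cm\noindent{\bf Result #1.} {\it #2}\vskip 0.1cm}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{1cm}
\centerline{\Large{\bf{Light-cone interaction vertices for particles}}}
\vskip 0.5cm
\centerline{\Large{\bf{of arbitrary spin to all orders}}}
\vskip 2cm
\centerline{\bf {Abstract}}
\ndt We extend the light-cone derivation of interaction vertices for massless bosons and fermions of arbitrary spin, in four flat dimensions, to all orders. We prove the recently conjectured conditions for the existence of a local quartic vertex. Beyond quartic order, we show that the Poincar\'e algebra can be closed with a local $n$-point vertex if and only if the $(n-1)$-point amplitude is annihilated by an explicit set of charges built from the cubic couplings. It follows that chiral higher spin gravity has no local deformation at any order, and that a class of higher spin theories with vertices of both chiralities is consistent to all orders.
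\end{titlepage}

\section{Introduction}

\noindent In light-cone gauge, the cubic interactions of massless fields of any spin are fixed by the Poincar\'e algebra alone~\cite{BBB,BBL}. The review~\cite{Ananth} carries out this derivation for bosons and fermions and ends by asking whether it can be continued, where it breaks down if it cannot, and how a breakdown would relate to the no-go theorems. These questions have content because the light-cone allows inverse powers of $\partial^+$, and contains cubic vertices that the usual covariant fields miss.

\ndt Much is now known at quartic order. One part of the boost commutator constrains the cubic vertices of a single chirality~\cite{Metsaev}. Its solutions include chiral higher spin gravity~\cite{PS} and many smaller theories~\cite{Serrani1}. The remaining part mixes the chiralities and involves the quartic vertex. Serrani~\cite{Serrani2} solved it in many cases, conjectured the complete set of local solutions, and found that the conjecture agrees with his classification of factorizing four-point amplitudes. He also found ``quasi-chiral'' higher spin theories that close at quartic order, leaving their higher orders open. At general order, Ponomarev~\cite{Ponomarev} showed that closure is equivalent to Lorentz invariance of the tree amplitudes. That result does not say when the vertices can be chosen local, and without locality there is no obstruction at all~\cite{BH}.

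\ndt On the amplitude side, necessary conditions come from the four-particle test~\cite{BC,MR,AHH} and from soft limits~\cite{Weinberg,EJN,Tran}. Sufficiency at all multiplicities has been shown for particular theories, by recursion relations~\cite{ST} or by explicit construction~\cite{Sung}. We know of no such result for general spins and couplings.

\ndt Here we obtain necessary and sufficient conditions at every order. Local vertices are first put in one-to-one correspondence with factorizing amplitudes (Result 1). At quartic order this proves the conjecture of~\cite{Serrani2} (Result 2). Our main result is that at all higher orders the soft Ward identities are the {\em only} obstruction (Result 3). The reason is geometric. The poles of the exchange diagrams are Lorentz invariant, and by Hartogs' theorem they can fail to be the poles of an invariant function only because of their behavior in codimension two. With five or more particles, the only dangerous loci of that codimension are those where one spinor vanishes. We then derive an all-order no-go theorem (Result 4) and an all-order existence theorem (Result 5). Everything is classical and perturbative, and no reality condition is imposed on the couplings.

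\section{Poincar\'e generators}

\noindent We work at $x^+=0$ with momenta $\bp=(\beta,p,\bar p)$, where $\beta=p^+$, and free energy $\omega=p\bar p/\beta$. The null momentum is the product of the spinors
\be
\label{frame}
\pi=(1,\,p/\beta)\ ,\qquad \tp=(\beta,\,\bar p)\ ,
\ee
and we write $\ab{ij}=\det(\pi_i,\pi_j)$ and $[ij]=\det(\tp_i,\tp_j)$. A function has helicity $\lambda$ if $f(\pi/\zeta,\zeta\tp)=\zeta^{2\lambda}f(\pi,\tp)$, and it is then determined by its values at (\ref{frame}). On such functions the complex Lorentz group $SL(2)\times SL(2)$ is generated by the kinematical operators
\be
\label{kin}
\beta\partial_p\ ,\qquad \beta\partial_{\bar p}\ ,\qquad \beta\partial_\beta+p\partial_p-\bar p\partial_{\bar p}\ ,\qquad \beta\partial_\beta-p\partial_p+\bar p\partial_{\bar p}-2\lambda\ ,
\ee
and the dynamical ones
\be
\ell=p\,\partial_\beta+\omega\,\partial_{\bar p}-2\lambda\,\frac{p}{\beta}\ ,\qquad \bar\ell=\bar p\,\partial_\beta+\omega\,\partial_p\ .
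\ee
Their sums over the legs of a vertex are denoted $L$ and $\bar L$.

\ndt The fields $\vp^a$ carry a label in a space $V=\oplus_\lambda V_\lambda$, where $\lambda$ is an integer or half-integer and each $V_\lambda$ is finite dimensional. A non-degenerate form $\eta$ pairs $V_\lambda$ with $V_{-\lambda}$. We rescale each field by the integer power of $\beta$ that matches the frame (\ref{frame}). Bosons and fermions then have the same Poisson bracket, $\{\vp^a(\bp),\vp^b(\bp')\}=\eta^{ab}\delta^3(\bp+\bp')/\beta$, and
\be
H=\frac12\int d^3p\; p\bar p\;\eta_{ab}\,\vp^a(-\bp)\vp^b(\bp)+\sum_{n\geq3}\frac1{n!}\int\prod_{i}d^3p_i\;\delta^3\Big(\sum_i\bp_i\Big)\,v_n\,\vp^{a_1}(\bp_1)\cdots\vp^{a_n}(\bp_n)\ .
\ee
Labels on kernels, and the signs from permuting fermions, are left implicit. The kinematical commutators require $v_n$ to be annihilated by the operators (\ref{kin}) summed over legs.

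\ndt For a proper non-empty subset $I$ of the legs, put $\beta_I=\sum_{i\in I}\beta_i$. A kernel is {\em local} if it is a polynomial in the momenta and the $1/\beta_I$. We also allow formal series of such terms with growing degree $\Delta$ in the transverse momenta, and work at fixed $\Delta$. For kinematically invariant functions $\Delta$ is the mass dimension. By (\ref{kin}), a term of total helicity $\Lambda=\sum\lambda_i$ has degree $(\Delta-\Lambda)/2$ in $p$ and $(\Delta+\Lambda)/2$ in $\bar p$. A local vertex therefore has $\Delta\geq|\Lambda|$, so all sums over exchanged fields below are finite at fixed $\Delta$.

\ndt The commutators with the momenta fix the form of the dynamical variations to be
\be
\label{boost}
\delta_H\vp=\omega\vp+{\cal V}(\vp)\ ,\qquad \delta_J\vp=\partial_{\bar p}(\delta_H\vp)+\partial_\beta(p\,\vp)+{\cal S}(\vp)\ ,
\ee
and similarly for $\bar J$. Here $\cal V$ is the variation generated by the vertices. The term $\cal S$ is translation invariant, meaning that it contains an undifferentiated momentum delta function, and its linear part is $2\lambda p\,\vp/\beta$. A {\em solution through order $n$} is a choice of $H$, $J$ and $\bar J$ with local kernels for which all the Poincar\'e brackets hold up to terms with more than $n$ fields.

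\ndt The solutions at cubic order are, up to field redefinitions~\cite{BBB,BBL,Metsaev,PS},
\begin{align}
v_3&=C_{a_1a_2a_3}\,[12]^{\lambda_1+\lambda_2-\lambda_3}[23]^{\lambda_2+\lambda_3-\lambda_1}[31]^{\lambda_3+\lambda_1-\lambda_2}\ , &&\Lambda>0\ ,\nonumber\\
v_3&=\bar C_{a_1a_2a_3}\,\ab{12}^{\lambda_3-\lambda_1-\lambda_2}\ab{23}^{\lambda_1-\lambda_2-\lambda_3}\ab{31}^{\lambda_2-\lambda_3-\lambda_1}\ , &&\Lambda<0\ ,\label{cubic}
\end{align}
together with a constant $g_{a_1a_2a_3}$ for three scalars. We call $C$ holomorphic and $\bar C$ anti-holomorphic. In the frame (\ref{frame}) we have $[12]=[23]=[31]$, so the first line is $C\,[12]^\Lambda$. The second line is proportional to $\ab{12}^{-\Lambda}$.

\section{Closing the algebra}

\noindent From now on $n\geq4$ and a solution through order $n-1$ is given. Define
\be
E=\sum_{i=1}^n\omega_i\ ,\qquad P_I=\sum_{i\in I}\pi_i\tp_i\ ,\qquad s_I=\det P_I=\beta_I\Big(\sum_{i\in I}\omega_i-\omega(\bp_I)\Big)\ .
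\ee
``On shell'' means $E=0$. Let $W_n$ be the sum of tree diagrams with at least one internal line, built from $v_3,\ldots,v_{n-1}$ and the propagator $\eta^{ab}/s_I$, with $I$ the side not containing leg $n$. The amplitude is $A_n=v_n+W_n$, on shell. This section rederives the Ward identity of~\cite{Ponomarev} in a way that keeps track of locality.

\ndt Consider the change of variables $\Phi(\vp)=\vp+\ldots$ that linearizes the time evolution,
\be
\Phi'(\vp)\cdot\omega\vp=\omega\,\Phi+{\cal V}(\Phi)\ .
\ee
This is the Berends--Giele recursion~\cite{BG}. Its unique translation invariant solution is the sum of trees with a propagator on the outgoing line. Truncate $\Phi$ at degree $n-2$ in the fields and use it to pull back the variations. Then $\delta_H$ becomes $\omega\vp+{\cal T}+O(\vp^n)$, where $\cal T$ has degree $n-1$ and kernel $f=\eta\,(v_n+W_n)/\beta$.

\ndt Moving $\partial_{\bar p}$ or $\partial_\beta$ through a translation invariant operator only differentiates its kernel. So $\delta_J$ keeps the form (\ref{boost}), with a new term $\tilde{\cal S}$ whose denominators are products of the $\beta_I$ and of the $s_I$ with $2\leq|I|\leq n-2$. The commutator with $\omega\vp$ multiplies a translation invariant kernel by its total energy, which is not identically zero. Closure at lower orders therefore forces the terms of $\tilde{\cal S}$ of degrees $2,\ldots,n-2$ to vanish.

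\ndt Three terms remain in $[\delta_H,\delta_J]$ at degree $n-1$. Write $\delta=\delta^3(\bp-\sum_{i<n}\bp_i)$, and express kernels in terms of the first $n-1$ momenta. With $[X,Y]=X'Y-Y'X$, integration by parts gives
\begin{align}
[{\cal T},\delta_J^{\rm free}]\ &\longrightarrow\ fE\,\partial_{\bar p}\delta-(Lf)\,\delta\ ,\nonumber\\
[\omega\vp,\partial_{\bar p}{\cal T}]\ &\longrightarrow\ -fE\,\partial_{\bar p}\delta-\frac p\beta\,f\,\delta\ .
\end{align}
Their sum is $-\beta^{-1}L(\beta f)\,\delta$. The third term, $[\omega\vp,\tilde{\cal S}]$, carries a factor $E$. A pull-back does not change the leading term of a commutator. Hence the kernel $\cal R$ of the original commutator at order $n$, which is local, obeys
\be
\label{ward}
{\cal R}=-L\,(v_n+W_n)-E\,\tilde y\ ,
\ee
where $\tilde y$ is the kernel of $\beta\tilde{\cal S}$. For $n\geq4$ the quadratic form $E$ is irreducible and does not divide the denominators of $\tilde y$. We may therefore set $E=0$ in (\ref{ward}). The same holds for $\bar J$.

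\ndt Closure thus implies $LA_n=\bar LA_n=0$. Conversely, if these hold then $E$ divides $\cal R$. The quotient is local, and it is symmetric in the legs because $\cal R$ comes from a Poisson bracket. Adding it to the boost, with the appropriate sign, cancels $\cal R$. Now include the term of degree $n-1$ in $\Phi$. Every generator has the correct commutator with $H$, so by the argument used for $\tilde{\cal S}$ every generator pulls back to its free form. All the other commutators then hold as well. We have shown that
\be
\label{closure}
\text{a vertex $v_n$ closes the algebra at order $n$}\quad\Longleftrightarrow\quad\text{$A_n$ is Lorentz invariant.}
\ee
Setting $v_n=0$ in (\ref{ward}) gives a second fact, which holds whether or not the algebra can be closed:
\be
\label{anomaly}
LW_n\ \text{ and }\ \bar LW_n\ \text{ are equal, on shell, to local functions.}
\ee

\section{Local vertices}

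\subsection{The space of spinors}

\noindent Let $X_m\subset\mathbb C^{4m}$ be defined by $\sum_i\pi_i\tp_i=0$. (Its commutative algebra was applied to amplitudes in~\cite{DP}.) According to whether the $2\times m$ matrix of the $\pi_i$ has rank $2$, $1$ or $0$, it has strata of dimension $4m-4$, $3m-1$ and $2m$. Thus
\be
\label{dims}
\dim X_1=2\ ,\qquad \dim X_2=5\ ,\qquad \dim X_m=4m-4\quad(m\geq3)\ .
\ee
Four equations leave no component of dimension below $4m-4$. So for $m\geq4$ the first stratum is dense and $X_m$ is an irreducible complete intersection. At a singular point both spinor matrices have rank at most one, and such points have dimension at most $2m+1$. By Serre's criterion $X_m$ is normal, so a rational function with no pole along any divisor is a polynomial.

\ndt We will use the following standard form of Hartogs' theorem~\cite{CA}. {\it On a complete intersection, reduced or not, a regular function is determined by its germs at the generic points of the components. A regular function defined outside a closed subset of codimension at least two extends across that subset.}

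\ndt Let $U_0\subset X_n$ be the open set where all $\beta_I\neq0$, with $\beta_I$ understood as the upper left entry of $P_I$. Regular functions on $U_0$ with given helicities are the same thing as local kernels modulo $E$. The Lorentz transforms of $U_0$ cover the complement of
\be
\label{Z}
Z=\bigcup_I\,\{P_I=0\}\ ,\qquad \{P_I=0\}=X_{|I|}\times X_{n-|I|}\ .
\ee
By (\ref{dims}), $Z$ has codimension two.

\ndt Let $\Pi$ be the product of the $s_I$ over all channels, a channel being a pair $\{I,I^c\}$ with $2\leq|I|\leq n-2$. Let $Y\subset X_n$ be the complete intersection $\Pi=0$. The Lorentz group is connected, so it preserves each component of $Y$. Each component then meets $U_0$, since it cannot lie in $Z$.

\ndt For $n\geq5$, {\it each component of $Y$ belongs to only one channel}. To see this put $z_i=p_i/\beta_i$ and $\bar z_i=\bar p_i/\beta_i$. For fixed $\beta$, $E$ is a non-degenerate bilinear form in $n-2$ independent differences of the $z_i$ and as many of the $\bar z_i$. It is the direct sum of $E_I=s_I/\beta_I$ and $E_{I^c}$, where $E_I$ is non-degenerate in the differences within $I$. No $E_I$ vanishes on a whole quadric $E=0$, so we may take $\beta$ generic. The quadric has rank at least six, so its coordinate ring has unique factorization (the Klein--Nagata theorem~\cite{CA}). The only degenerate forms $E_I-cE$ are $E_I$ and $-E_{I^c}$. Hence $E_I$ factorizes only in a two-particle channel, into $z_i-z_j$ and $\bar z_i-\bar z_j$. A factor common to two channels would then require sets $I\neq J$ whose differences span the same space modulo $\sum\beta_iz_i=0$. This would confine $\beta$ to a fixed subspace of dimension at most $n-2$, whereas it is generic in dimension $n-1$.

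\subsection{Factorization}

\noindent Call $A=N/\Pi$ a {\em factorizing amplitude} if $N$ is a Lorentz invariant polynomial, with the helicities and permutation symmetry of the legs, and $A-W_n$ has no pole along $Y$. Cutting the trees in $W_n$ shows that on a component belonging to a single channel the last condition is the familiar
\be
\label{fact}
s_IA\,\big|_{s_I=0}=A_{|I|+1}(I,b)\;\eta^{bc}\,A_{n-|I|+1}(c,I^c)\ ,
\ee
where $b$ and $c$ carry the spinors $(\pi,-\tp)$ and $(\pi,\tp)$ with $\pi\tp=P_I$. For $n\geq5$ this covers all components.

\ndt Suppose that a local $v_n$ closes the algebra. Then $\Pi A_n$ is regular on $U_0$ and invariant by (\ref{closure}). It is therefore regular outside $Z$, and so it is a polynomial. Thus $A_n$ is a factorizing amplitude.

\ndt Conversely, let $A$ be a factorizing amplitude. By normality $A-W_n$ is regular on $U_0$, so it is a local kernel modulo $E$. It is kinematically invariant, and it has a kinematically invariant representative off shell. Indeed, the first two operators in (\ref{kin}) shift all the $z_i$ or all the $\bar z_i$, while $E$ depends only on differences. The other two operators are gradings for which $E$ is homogeneous. Averaging over permutations gives a vertex $v_n$, which closes the algebra by (\ref{closure}).

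\ndt Two representatives differ by $E$ times a local kernel, and this kernel generates a local canonical transformation between them. On the other hand, such transformations do not change any $A_m$. This is because $A_m$ is the residue at $E=0$ of a kernel of $\Phi$, and composing $\Phi$ with a local map does not alter that residue. We find

\res{1}{A solution through order $n-1$ extends to order $n$ if and only if a factorizing amplitude $A$ exists. Up to local canonical transformations, the extensions are in one-to-one correspondence with these amplitudes, through $v_n=A-W_n$ on shell. Any two of the amplitudes differ by a Lorentz invariant polynomial.}

\ndt The free parameters at order $n$ are therefore the polynomials in $\ab{ij}$ and $[ij]$, for which bases are known~\cite{HM}. They multiply with helicities adding, which is the $n$-point version of the product rule for cubic vertices in~\cite{Ananth}.

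\ndt Nothing is gained by allowing arbitrary rational functions of the $\beta_i$. If the lower vertices are local, an extra pole of the invariant function $A_n$ lies on an irreducible hypersurface $\chi(\beta)=0$ preserved by $L$. The points with all $\bar p_i=0$ are on shell for any $p_i$. So $L\chi=\sum p_i\,\partial\chi/\partial\beta_i$ can vanish on the hypersurface only if $d\chi$ does, which is impossible. Hence $v_n$ is local modulo $E$, and is made local by a redefinition.

\section{Quartic vertices}

\noindent Fix the four labels and the dimension $\Delta$. For $\Delta<|\Lambda|$ there is no local vertex, and (\ref{closure}) is a condition on $W_4$ alone. This is the holomorphic constraint, or its conjugate, studied in~\cite{Metsaev,PS,Serrani1}. We take $\Delta\geq|\Lambda|$. The diagrams that contribute are then exactly those with one $C$ and one $\bar C$.

\ndt Let $s=s_{12}$, $t=s_{23}$, $u=s_{13}$, and let $\{i,j,k,l\}=\{1,2,3,4\}$. On $U_0$ the equation $E=0$ relates $\ab{ij}[ij]$ to $\ab{kl}[kl]$. So $Y$ has eight components: six divisors $D_{ij}$ on which $\ab{ij}=[kl]=0$, a divisor $D_+$ on which all $\pi_i$ are parallel, and a divisor $D_-$ on which all $\tp_i$ are parallel. The bracket $\ab{ij}$ has simple zeros on $D_{ij}$ and $D_+$, and $[kl]$ has simple zeros on $D_{ij}$ and $D_-$. The diagram with $C$ on the legs $i,j$ is a multiple of $[ij]^{a}\ab{kl}^{b}/s_{ij}$ with $a,b\geq1$. Its only pole is on $D_{ij}$.

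\ndt Following the four-particle analyses of~\cite{MR,AHH,Serrani2}, we strip off the helicity. Put
\be
\kappa_{ij}=\max(0,\lambda_k+\lambda_l-\lambda_i-\lambda_j)\ ,\qquad d=\sum_{i<j}\kappa_{ij}\ ,\qquad
M=\left(\frac{[34]}{\ab{12}}\right)^{\!(d+\Lambda)/2}\prod_{i<j}\ab{ij}^{\kappa_{ij}}\ .
\ee
The ratio $[34]/\ab{12}$ has helicity $\frac12$ on every leg, and $\sum_{j}\kappa_{ij}=(d+\Lambda)/2-2\lambda_i$. So $M$ has the required helicities and dimension $d$. It vanishes to order $\kappa_{ij}$ on $D_{ij}$ and to order $(d\mp\Lambda)/2$ on $D_\pm$.

\ndt When both spinor matrices have rank two, the $\pi_i$ determine the $\tp_i$ up to $GL(2)$. Up to Lorentz transformations and rescalings, a generic point is therefore labelled by the cross-ratio $s/t$, and each $D_{ij}$ has a dense orbit. It follows that $A/M$ is a homogeneous rational function of $s$ and $t$. In each channel one of $\kappa_{ij},\kappa_{kl}$ is zero, so this function has at most simple poles at $s,t,u=0$. Hence
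\be
\label{A4}
A=M\,\frac{q(s,t)}{s\,t\,u}\ ,\qquad \nu\equiv\deg q=\frac{\Delta-d}{2}+3\ ,
\ee
with $q$ a homogeneous polynomial. The order of (\ref{A4}) on $D_\pm$ is $(\Delta\mp\Lambda)/2\geq0$, so only the poles on the $D_{ij}$ have to be matched.

\ndt Covariance fixes the residue of $W_4$ on $D_{ij}$ up to a constant $c_{ij}$. This constant is $C_{a_ia_jb}\,\eta^{bc}\,\bar C_{ca_ka_l}$ times a non-zero number depending only on the helicities and $\Delta$. If $\kappa_{ij}>0$, then (\ref{A4}) has no pole on $D_{ij}$. If $\kappa_{ij}=0$, we normalize $c_{ij}$ to be the value that $q$ must take at $(s,t,u)=(0,1,-1)$, $(-1,0,1)$ or $(1,-1,0)$, according to the channel. Call these three values $c_s,c_t,c_u$. The three points add up to zero, and interpolation gives

\res{2}{For $\Delta\geq|\Lambda|$, a local quartic vertex exists if and only if the following two conditions hold.
\begin{itemize}
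\item[(i)] $c_{ij}=0$ when $\lambda_i+\lambda_j<\lambda_k+\lambda_l$, and $c_{ij}=c_{kl}$ when the two sums are equal.
\item[(ii)] $c_s+c_t+c_u=0$ if $\nu=1$; $c_s=c_t=c_u$ if $\nu=0$; and $c_s=c_t=c_u=0$ if $\nu<0$. There is no such condition if $\nu\geq2$.
\end{itemize}
The vertex is (\ref{A4}) minus $W_4$. For fixed labels it has $\max(\nu-2,0)$ free parameters, before Bose or Fermi symmetry is imposed.}

\ndt For an exchange between vertices with helicities $(\lambda_1,\lambda_2,\mu)$ and $(-\mu,\lambda_3,\lambda_4)$, with $\lambda_1+\lambda_2\geq\lambda_3+\lambda_4$, we have $\Delta=\lambda_1+\lambda_2-\lambda_3-\lambda_4+2\mu-2$ and
\be
\nu=\mu+2-\max\big(|\lambda_1-\lambda_2|,\,|\lambda_3-\lambda_4|\big)\ .
\ee
The cases $\nu\geq3$ and $\nu=2,1,0$ are the four classes $k=0,1,2,3$ conjectured in eq.~(1.1) of~\cite{Serrani2}, and Result 2 shows that there are no others. The minimal self-coupling of spin $S$ has $\nu=2-S$. This gives the Jacobi identity for $S=1$, the equality of the three channels for $S=2$, and no solution for $S>2$.

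\section{Higher-point vertices}

\subsection{Locating the obstruction}

\noindent Now let $n\geq5$. The function $\Pi W_n$ is regular on $U_0$. Let $\rho$ be its restriction to $Y\cap U_0$, which records the poles of the exchange diagrams. By (\ref{anomaly}) and the invariance of $\Pi$, the Lorentz algebra annihilates $\rho$. Integrating along one-parameter subgroups, near generic points of the components of $Y$, shows that $\rho$ agrees with each of its Lorentz transforms where both are defined. The transforms therefore glue to an invariant regular function on $Y\setminus Z$, which we also call $\rho$.

\ndt A factorizing amplitude exists if and only if $\rho$ extends to all of $Y$. In one direction, $N$ provides the extension. In the other, $Y$ is affine, so the restriction map $\mathbb C[X_n]\to\mathbb C[Y]$ is onto. The Lorentz group, the rescalings of the spinors and the permutations of the legs generate a reductive group. The restriction map therefore has a linear right inverse
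\be
\label{section}
\iota:\ \mathbb C[Y]\to\mathbb C[X_n]
\ee
commuting with this group, and we may take $N=\iota(\rho)$.

\ndt By (\ref{dims}) and (\ref{Z}), the locus $P_I=0$ has codimension three in $X_n$ when $I$ or $I^c$ has two elements, and codimension four when both have more. The only components of $Z$ of codimension two are
\be
\label{soft}
\{\pi_i=0\}\quad\text{and}\quad\{\tp_i=0\}\ ,\qquad i=1,\ldots,n\ .
\ee
Each is a copy of $\mathbb C^2\times X_{n-1}$ and is irreducible. The rest of $Z$ has codimension at least two in $Y$. By Hartogs' theorem on $Y$, {\it the algebra closes at order $n$ if and only if $\rho$ is regular at the generic points of the loci (\ref{soft})}.

\subsection{The soft limit}

\noindent Number the legs $0,1,\ldots,m$ with $m=n-1$, give leg $0$ the label $e$, and consider $\pi_0=0$. Where $\ab{12}\neq0$, momentum conservation determines $\tp_1$ and $\tp_2$. As coordinates we take $\pi_0$, $\tp_0$ and $y=(\pi_1,\ldots,\pi_m,\tp_3,\ldots,\tp_m)$. We keep $\tp_0$ and $y$ generic and look near the origin of the $\pi_0$ plane.

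\ndt The only factors of $\Pi$ that vanish there are the $\ab{0j}$. So $Y$ consists of $m$ distinct lines $\pi_0=\epsilon\,\pi_j$, on which $F=\prod_j\ab{0j}$ vanishes. Let $R_j(\epsilon)$ be the value of $\ab{0j}W_n$ on the $j$-th line. Regularity of $\rho$ means that some $N(\pi_0)$, regular at the origin, gives $N/F$ these same residues.

\ndt The part of $R_j$ that is regular at $\epsilon=0$ is matched by a term with the single denominator $\ab{0j}$. One simply substitutes $\epsilon=\ab{0\xi}/\ab{j\xi}$ for a fixed spinor $\xi$. The coefficients $R_{j,k}$ of $\epsilon^{-1-k}$, for $k\geq0$, must be matched by the homogeneous part $N_k$ of $N$ of degree $m-2-k$:
\be
\label{interp}
N_k(\pi_j)=R_{j,k}\prod_{l\neq j}\ab{jl}\ ,\qquad j=1,\ldots,m\ .
\ee
Let $h$ be any homogeneous polynomial of degree $k$. The residue theorem on the projective line, applied to $hN_k\ab{\pi_0\,d\pi_0}/F$, shows that (\ref{interp}) requires $\sum_jh(\pi_j)R_{j,k}=0$. These are $\min(k+1,m)$ independent conditions on $m$ numbers. The polynomials $N_k$ span a space of dimension $\max(m-1-k,0)$, and they are determined by their values at the $\pi_j$. The two numbers add up to $m$, so the conditions are also sufficient. Hence $\rho$ is regular if and only if
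\be
\label{moments}
\Gamma[h]\equiv\sum_{j=1}^m\mathop{\rm Res}_{\epsilon=0}\;h(\epsilon\pi_j)\,R_j(\epsilon)=0\qquad\text{for all polynomials }h(\pi_0)\ .
\ee

\subsection{The charges}

\noindent We evaluate $R_j$ from (\ref{fact}). The internal leg enters the cubic vertex with spinors $(\pi_j,-\tp_j-\epsilon\tp_0)$, so $[jb]=\epsilon[0j]$ and $[b0]=[0j]$. The $\bar C$ vertices vanish on the line, the scalar coupling gives no pole in $\epsilon$, and (\ref{cubic}) gives $C\,\epsilon^{\Lambda-2\lambda_e}[0j]^\Lambda$. Define linear maps of $V$ by
\be
T^\Lambda_e:\ a\ \longmapsto\ \sum_{b,c} C_{eab}\,\eta^{bc}\,c\ ,\qquad \lambda_e+\lambda_a+\lambda_b=\Lambda\ ,
\ee
and let $T^\Lambda_{e,j}$ act on the $j$-th label of an amplitude. With $P=\sum_{j\geq1}\pi_j\tp_j$ and ${\cal A}_m=A_m\,\delta^4(P)$, we have, up to terms regular in $\epsilon$,
\be
\label{Rj}
R_j(\epsilon)\;\delta^4(P+\epsilon\,\pi_j\tp_0)=\sum_{\Lambda\geq1}\epsilon^{\Lambda-2\lambda_e}\,[0j]^{\Lambda-1}\,\exp\Big(\epsilon\,\tp_0\!\cdot\!\frac{\partial}{\partial\tp_j}\Big)\,T^\Lambda_{e,j}\,{\cal A}_m\ .
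\ee
The delta function is purely formal. The variables $(y,P)$ are coordinates on the unconstrained hard spinors, and both sides are expanded in derivatives of $\delta^4(P)$ with coefficients depending on $y$ and $\tp_0$.

\ndt Multiply (\ref{Rj}) by $\epsilon^k\ab{\xi j}^k$, take the residue and sum over $j$. Renaming $\tp_0$ as $\tilde\xi$, the right side becomes $Q^k_e{\cal A}_m$, where
\be
\label{Q}
Q^k_e=\sum_{j}\ \sum_{\substack{\Lambda\geq1,\ r\geq0\\ \Lambda+r=2\lambda_e-1-k}}\ab{\xi j}^k\,[\tilde\xi j]^{\Lambda-1}\,\frac1{r!}\Big(\tilde\xi\!\cdot\!\frac{\partial}{\partial\tp_j}\Big)^{r}\,T^\Lambda_{e,j}\ .
\ee
This vanishes unless $0\leq k\leq2\lambda_e-2$. On the left side, the coefficient of $\delta^4(P)$ is $\Gamma[\ab{\xi0}^k]$, and the coefficient of each derivative of $\delta^4(P)$ is again of the form $\Gamma[h]$. The powers $\ab{\xi0}^k$ span all polynomials. So (\ref{moments}) is equivalent to $Q^k_e{\cal A}_m=0$ for all $k$.

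\ndt The locus $\tp_0=0$ is treated in the same way. It gives charges $\bar Q^k_e$, obtained from (\ref{Q}) by exchanging dotted and undotted spinors, reversing all helicities and replacing $C_{eab}$ by $(-1)^{2\lambda_b}\bar C_{eab}$. We find

\res{3}{For $n\geq5$, a solution through order $n-1$ extends to order $n$ if and only if
\be
\label{main}
Q^k_e\,{\cal A}_{n-1}=0\quad(\lambda_e\geq1)\ ,\qquad\quad \bar Q^k_e\,{\cal A}_{n-1}=0\quad(\lambda_e\leq-1)\ ,
\ee
for all $0\leq k\leq2|\lambda_e|-2$ and all $\xi,\tilde\xi$. One extension is then $v_n=\iota(\rho)/\Pi-W_n$, and Result 1 gives the others.}

\ndt The charges themselves are familiar. For $\lambda_e=1$ they generate the gauge group. For $\lambda_e=\frac32$ and $\Lambda=2$ they are supercharges. For a universally coupled graviton they are the momenta and Lorentz generators. Their necessity goes back to~\cite{Weinberg} and was derived from three-point amplitudes in~\cite{EJN}, and operators of this form appear in the celestial soft algebras~\cite{HPS}. The new statement is that (\ref{main}) is sufficient.

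\ndt A holomorphic vertex contributes to (\ref{Q}) only if one of its helicities exceeds the sum of the other two. The conditions (\ref{main}) can first fail at any order. For example, a potential of degree $m\geq4$ for charged scalars that violates charge conservation is allowed at order $m$ and obstructed at order $m+1$.

\ndt For $n=4$ the locus $\pi_0=0$ has two components. On the one where $\pi_1,\pi_2,\pi_3$ are generic, the local calculation above applies unchanged. Quartic closure thus requires $Q^k_e{\cal A}_3=0$ on that branch, where $A_3$ consists of the $\bar C$ and $g$ vertices.

\section{Theories with higher spins}

\subsection{Chiral higher spin gravity}

\noindent Let $\sigma_e$ be the smallest $\Lambda$ with $T_e^\Lambda\neq0$. For $k=2\lambda_e-1-\sigma_e$, the charge (\ref{Q}) contains no derivatives, and (\ref{main}) reads
\be
\sum_{j=1}^m\ab{\xi j}^k\,[\tilde\xi j]^{\sigma_e-1}\,T^{\sigma_e}_{e,j}\,A_m=0\ .
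\ee
We now argue as in~\cite{Weinberg,Tran}. If $k\geq m-1$ and no two $\pi_j$ are parallel, the polynomials $\ab{\xi j}^k$ in $\xi$ are linearly independent, so each term vanishes separately. If $T_e^{\sigma_e}$ is onto, it follows that $A_m=0$ for $m\geq4$. For $m=3$ it follows that $\bar C=g=0$.

\ndt Suppose this applies for every $m$, and that $v_4,\ldots,v_{n-1}$ have been removed. Then $W_n$ contains only $C$ vertices and has degree $3-n<0$ in $p$, while $v_n$ has non-negative degree. Since $A_n=0$, the vertex $v_n$ vanishes on shell and can be removed too. This proves

\res{4}{Suppose that a solution to all orders contains fields $e$ with $T_e^{\sigma_e}$ onto and $2\lambda_e-\sigma_e$ arbitrarily large. Then a local canonical transformation reduces its interactions to the holomorphic cubic vertex alone.}

\ndt Chiral higher spin gravity has one field of each integer helicity, or of each even helicity. All its two-derivative holomorphic couplings are non-zero and it has no one-derivative couplings~\cite{Metsaev,PS}. So $\sigma_e=2$, and $T_e^2$ is a shift in helicity with non-zero weights, which is onto. The tree amplitudes of this theory were known to vanish~\cite{STT}. Result 4 shows that nothing local can be added to it, at any order and even with an infinite derivative expansion. In particular it has no local parity invariant completion with the same spectrum.

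\subsection{Theories that close to all orders}

\noindent Take a solution through quartic order. Let $\mathfrak k$ be a Lie algebra of helicity preserving maps of $V$ that leave $\eta$, the cubic couplings and $A_4$ invariant. Let ${\cal I}\subset V$ be a subspace, graded by helicity, such that
\begin{itemize}
\item[(a)] $T^\Lambda_a\,{\cal I}\subset{\cal I}$ for all $a$ and $\Lambda$;
\item[(b)] $\bar C$, $g$ and $A_4$ vanish when one label lies in $\cal I$;
\item[(c)] each $Q^k_e$ and $\bar Q^k_e$ is a sum of a Poincar\'e generator, an element of $\mathfrak k$, and terms whose matrices map $V$ into $\cal I$.
\end{itemize}
Assume inductively that $A_4,\ldots,A_{n-1}$ are $\mathfrak k$-invariant and vanish when one label lies in $\cal I$. Then (c) implies (\ref{main}), so $\rho$ is regular on $Y$.

\ndt The function $\rho$ is determined by the residues (\ref{fact}), so it is $\mathfrak k$-invariant. Suppose one label lies in $\cal I$. The factor in (\ref{fact}) containing that label vanishes unless it is a $C$ vertex. In that case, by (a), the other factor has a label in $\cal I$. It has $n-1\geq4$ legs, so it vanishes. Hence $\rho$ vanishes for such labels.

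\ndt Both properties are linear relations with constant coefficients among the components of $\rho$. The map (\ref{section}) does not act on labels, so $A_n=\iota(\rho)/\Pi$ inherits them. This completes the induction.

\res{5}{A solution through quartic order that satisfies (a), (b) and (c) extends to a local solution to all orders.}

\ndt The case ${\cal I}=0$ covers Yang-Mills theory and gravity, with matter and with any further gauge invariant cubic couplings that contribute no charges. For these theories closure at quartic order, with a gauge invariant $A_4$, is all that needs to be checked. No covariant action is required.

\ndt Taking ${\cal I}\neq0$ gives higher spin theories of the quasi-chiral type considered in~\cite{AT,Serrani2}. Let $\sigma=1$ with $\mathfrak g$ a finite dimensional Lie algebra, or let $\sigma=2$ with $\mathfrak g$ the commutative algebra $\mathbb C$. For an integer $S>\sigma$ put
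\be
\mathfrak L=\mathfrak g\otimes\mathbb C[\tau]/(\tau^{S-\sigma+1})\ ,\qquad V=\mathfrak L\oplus\mathfrak L^*\ ,\qquad C(a,b,c^*)=c^*(a\cdot b)\ ,
\ee
where $\tau^k$ has helicity $\sigma+k$ and $\eta$ is the natural pairing. The tensor $C$ is extended to be totally antisymmetric for $\sigma=1$ and symmetric for $\sigma=2$. These are the higher spin extensions of self-dual Yang-Mills theory and self-dual gravity~\cite{KST}, truncated at spin $S$. We add a vertex $\bar C$ for three fields of helicity $-S$. For $\sigma=1$ it is any $\mathfrak g$-invariant tensor that is symmetric for even $S$ and antisymmetric for odd $S$. For $\sigma=2$ it is a constant, and $S$ is even.

\ndt We check the quartic order. There is no diagram with two $\bar C$ vertices. Momentum conservation gives $[34]/\ab{12}=[14]/\ab{23}=[24]/\ab{31}$, so the diagrams with two $C$ vertices sum to
\be
\frac{[34]}{\ab{12}}\sum_{{\rm cyclic}(123)}C_{a_1a_2b}\,\eta^{bc}\,C_{ca_3a_4}\,\big([12][34]\big)^{\sigma-1}=0\ .
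\ee
This vanishes by the Jacobi identity for $\sigma=1$, and by associativity and the Schouten identity for $\sigma=2$. Mixed diagrams exist only for helicities $(\sigma,-S,-S,-S)$. For these we take
\be
A_4=\big(\ab{12}\ab{23}\ab{31}\big)^S\,\sum_{j=1}^3\frac{[0j]^{\sigma-1}\,\ab{\xi j}^\sigma}{\ab{0j}\,\ab{\xi0}^\sigma}\;T^\sigma_{e,j}\,\bar C\ .
\ee
This is independent of $\xi$, by invariance of $\bar C$ for $\sigma=1$ and by momentum conservation for $\sigma=2$. Its only poles are on the $D_{0j}$, with the residues (\ref{Rj}). By Result 1 the algebra closes at quartic order.

\ndt Now choose ${\cal I}=\tau V$, which contains every helicity except $\sigma$ and $-S$. Conditions (a) and (b) are immediate. The fields of helicity $\sigma$ give the generators of $\mathfrak k=\mathfrak g$ for $\sigma=1$, and Poincar\'e generators for $\sigma=2$. Those of higher helicity give matrices with image in $\cal I$, and there are no charges $\bar Q$. So (c) holds, and these theories are local and consistent to all orders. They have non-abelian higher spin vertices and in general a non-vanishing four-point amplitude, but they are not unitary.

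\vskip .4cm
\begin{center}
* ~ * ~ *
\end{center}

\noindent Several questions remain. Result 3 identifies the obstruction at each order, but it does not say whether the free parameters in $A_{n-1}$ can always be chosen to remove it. Result 5 settles this for one class of theories, which does not include supergravity. For the $\mathcal N=8$ theory the non-trivial conditions in (\ref{main}) are the supersymmetry Ward identities, and a version of (\ref{section}) that respects them would produce all its vertices from the cubic one. It would also be useful to have $\iota$ in closed form, and to find the analogue of (\ref{soft}) in $AdS_4$.

\begin{thebibliography}{99}
\bibitem{BBB} A.~K.~H.~Bengtsson, I.~Bengtsson and L.~Brink, Nucl. Phys. B {\bf 227} (1983) 31.
\bibitem{BBL} A.~K.~H.~Bengtsson, I.~Bengtsson and N.~Linden, Class. Quant. Grav. {\bf 4} (1987) 1333.
\bibitem{Ananth} S.~Ananth, {\it Deriving field theories for particles of arbitrary spin with and without supersymmetry}, arXiv preprint (March 2016).
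\bibitem{Metsaev} R.~R.~Metsaev, Mod. Phys. Lett. A {\bf 6} (1991) 359 and 2411.
\bibitem{PS} D.~Ponomarev and E.~Skvortsov, arXiv:1609.04655.
\bibitem{Serrani1} M.~Serrani, arXiv:2505.12839.
\bibitem{Serrani2} M.~Serrani, arXiv:2602.12826; see also arXiv:2607.28183.
\bibitem{Ponomarev} D.~Ponomarev, arXiv:1611.00361.
\bibitem{BH} G.~Barnich and M.~Henneaux, arXiv:hep-th/9304057.
\bibitem{BC} P.~Benincasa and F.~Cachazo, arXiv:0705.4305.
\bibitem{MR} D.~A.~McGady and L.~Rodina, arXiv:1311.2938.
\bibitem{AHH} N.~Arkani-Hamed, T.-C.~Huang and Y.-t.~Huang, arXiv:1709.04891.
\bibitem{Weinberg} S.~Weinberg, Phys. Rev. {\bf 135} (1964) B1049.
\bibitem{EJN} H.~Elvang, C.~R.~T.~Jones and S.~G.~Naculich, arXiv:1611.07534.
\bibitem{Tran} T.~Tran, arXiv:2212.02540.
\bibitem{ST} P.~Schuster and N.~Toro, arXiv:0811.3207; S.~He and H.~Zhang, arXiv:0811.3210.
\bibitem{Sung} I.~Sung, arXiv:2610.10712.
\bibitem{BG} F.~A.~Berends and W.~T.~Giele, Nucl. Phys. B {\bf 306} (1988) 759.
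\bibitem{DP} G.~De Laurentis and B.~Page, arXiv:2203.04269.
\bibitem{CA} D.~Eisenbud, {\it Commutative Algebra with a View Toward Algebraic Geometry}, Springer (1995), chapters 11 and 18; A.~Grothendieck, EGA IV$_2$, \S5.10; R.~M.~Fossum, {\it The Divisor Class Group of a Krull Domain}, Springer (1973), \S11.
\bibitem{HM} B.~Henning and T.~Melia, arXiv:1902.06754.
\bibitem{HPS} E.~Himwich, M.~Pate and K.~Singh, arXiv:2108.07763.
\bibitem{STT} E.~Skvortsov, T.~Tran and M.~Tsulaia, arXiv:1805.00048 and arXiv:2002.08487.
\bibitem{AT} T.~Adamo and T.~Tran, arXiv:2210.07130.
\bibitem{KST} D.~Ponomarev, arXiv:1710.00270; K.~Krasnov, E.~Skvortsov and T.~Tran, arXiv:2105.12782.
\end{thebibliography}

\end{document}
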